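\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M^-}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\lr}{\operatorname{lim\,inf}_*}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Continuous dependence in polyhedral domains]{Lipschitz and analytic dependence for Neumann type boundary value problems in polyhedral domains}
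\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous dependence, Bellman--Isaacs equations, oblique derivative problems, corners, viscosity solutions, reflected Brownian motion}
\subjclass[2020]{35B30, 35J25, 35J60, 49L25, 60J60}

\begin{abstract}
We study uniformly elliptic Bellman--Isaacs equations with non-linear Neumann type conditions in curvilinear Lipschitz polyhedra of any dimension, convex or not. The solutions are in general only H\"older continuous. We prove that they nevertheless depend Lipschitz continuously, in the maximum norm, on all coefficients, including the directions of reflection. For linear problems the dependence is real analytic. Our assumptions at the corners hold for the classical Neumann condition in every Lipschitz polyhedron. For linear conditions at simple convex corners they reduce to the completely-$\mathcal S$ condition, which cannot be relaxed. As an application, the resolvent of reflected Brownian motion in a convex polytope is analytic in its parameters on the whole Dai--Williams class.
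\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dependence on the data in the problem
\begin{align}
F(x,u,Du,D^2u)&=0\qquad\text{in}\quad\Omega\subset\R^N,\label{EE}\\
G_i(x,Du)&=0\qquad\text{on}\quad S_i,\quad i=1,\dots,m,\label{BV}
\end{align}
where $\Omega$ is a bounded curvilinear polyhedron with faces $S_i$, and
\begin{align*}
F(x,r,p,X)&=\inf_{\theta_1\in\Theta_1}\sup_{\theta_2\in\Theta_2}\big\{-\tr[a^\theta(x)X]-b^\theta(x)\cdot p+c^\theta(x)r-f^\theta(x)\big\},\\
G_i(x,p)&=\inf_{\theta_1\in\Theta_1}\sup_{\theta_2\in\Theta_2}\big\{-\gamma_i^\theta(x)\cdot p-g_i^\theta(x)\big\}.
\end{align*}
Here $\theta=(\theta_1,\theta_2)$, the index sets are arbitrary, the matrices $a^\theta$ are uniformly positive definite, and the vectors $\gamma_i^\theta$ point into $\Omega$. Neumann, oblique, capillary and controlled reflection conditions all have this form. The boundary condition may jump from one face to the next, and the corners may be reentrant.

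Write $\D=(a,b,c,f,\gamma_i,g_i)$ for the data. Our main result is the linear estimate
\begin{equation}\label{goal}
\|u-\hat u\|_\infty\le C\|\D-\hat\D\|_\infty
\end{equation}
for the solutions of two such problems. We also show that $u$ is a real analytic function of $\D$ when the problem is linear. Precise statements are in Section \ref{sec:results}.

In smooth domains, the viscosity theory of Neumann type problems is due to Lions \cite{Li}, Ishii \cite{Is} and Barles \cite{Ba1,Ba2}; see also \cite{CIL}. Jakobsen and Georgelin \cite{JG} made it quantitative. They work in $W^{3,\infty}$ domains and allow degenerate equations, and they show that a perturbation of size $\delta$ changes a $C^{0,\beta}$ solution by $O(\delta^\beta)$. This gives \eqref{goal} for Lipschitz continuous solutions. At a corner, however, Lipschitz continuity fails even for harmonic functions. In polar coordinates, $r^{2/3}\cos(2\varphi/3)$ satisfies the Neumann condition in a sector of angle $3\pi/2$, and oblique conditions produce arbitrarily small exponents. The point of \eqref{goal} is that this loss of regularity causes no loss of stability.

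The literature on corners is mainly concerned with uniqueness. Dupuis and Ishii proved comparison principles for a single smooth direction field in a non-smooth domain \cite{DI1}, and for intersections of smooth domains when there is a convex set adapted to the directions \cite{DI2}. Further results for orthants and quadrants are in \cite{BISW,IK}. The condition of \cite{DI2} excludes simple examples, see \cite{CK}. For Brownian motion with constant directions in an orthant or a simple convex polyhedron, the right condition is the weaker completely-$\mathcal S$ condition \cite{RW,TW,DW}. Extensions to curved planar domains and to certain cones are given in \cite{CK,Co}. On the quantitative side, the closest work we know is that of Lipshutz and Ramanan \cite{LR}. They obtain first derivatives of reflected diffusions in convex polyhedra with respect to the parameters, by differentiating paths under a condition of Dupuis--Ishii type. This approach cannot cover the completely-$\mathcal S$ class, where even pathwise uniqueness may fail \cite{BB}.

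We do not look for a test function adapted to the corner. Suppose that two solutions $u\le v$ touch near an edge. We compare, at each scale, the oscillation of $u$ and $v$ with the size of $v-u$, and we blow up where a weighted ratio of the two first reaches a large threshold. The limits are two solutions $\bar u,\bar v$ of a frozen problem and a non-negative function $W$ coming from the difference. Since the principal parts of $F$ and $G_i$ are positively homogeneous, $W-t\bar u$ and $W+t\bar v$ are supersolutions off the edge for \emph{every} $t\ge0$. A boundary Harnack argument then forces $\bar u=\bar v=0$, which contradicts the choice of scale. This step plays the role that the Krein--Rutman theorem has in \cite{TW}. For linear problems it yields a gap between two growth exponents, and the gap gives analyticity. Uniform ellipticity is used throughout, in contrast to \cite{JG}. An example shows that it cannot be dropped under our assumptions at the corners.

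Section \ref{sec:results} contains the assumptions and results. The estimate \eqref{goal} is proved in Section \ref{sec:pfs} and analyticity in Section \ref{sec:lin}. Section \ref{sec:ex} gives applications and discusses the assumptions. The smooth part of the boundary is treated in the Appendix, with a localized form of the test function of Barles.

\subsection*{Notations}
We write $|\cdot|_0$ for the supremum norm, $|\cdot|_\beta$ for the $C^{0,\beta}$ norm, and $\jp p=(1+|p|^2)^{1/2}$. The semicontinuous envelopes of $u$ are $u^*$ and $u_*$, and $\lr w_j(x)=\liminf_{j\to\infty,\,y\to x}w_j(y)$ is the half-relaxed limit. We put $\cL^\theta\phi=\tr[a^\theta D^2\phi]+b^\theta\cdot D\phi$ and $I(x)=\{i:x\in S_i\}$. ``Half of a ball'' means a subset of at least half its measure. Constants $C$ may change from line to line.

\begin{definition}
A bounded upper semicontinuous function $u$ on $\bar\Omega$ is a \emph{subsolution} of \eqref{EE}--\eqref{BV} if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x\in\bar\Omega$, one of the numbers
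$$F(x,u(x),D\phi(x),D^2\phi(x)),\qquad G_i(x,D\phi(x)),\quad i\in I(x),$$
is $\le0$. A bounded lower semicontinuous function is a \emph{supersolution} if at local minima one of these numbers is $\ge0$. A \emph{solution} is both.
\end{definition}

\section{The main results}\label{sec:results}

A \emph{model cone} is either $\R^N$, or a closed cone $K$ which after a rotation is the epigraph of a Lipschitz function, together with a splitting of $\del K$ into finitely many faces. Each face is a finite union of closed convex polyhedral cones of dimension $N-1$, and two faces meet in dimension at most $N-2$. The \emph{edge} $L(K)$ is the largest linear subspace whose translations preserve $K$ and each of its faces.

Our assumptions on the domain and the coefficients are the following.
\medskip

\noindent({\bf H0}) $\Omega$ is a bounded domain and $\del\Omega$ is the union of closed sets $S_1,\dots,S_m$. Near each $x\in\del\Omega$ there is a $W^{3,\infty}$ diffeomorphism $\Xi$, with $\Xi(x)=0$ and $D\Xi(x)=Id$, which locally maps $\bar\Omega$ onto a model cone $K_x$ and the sets $S_i$, $i\in I(x)$, onto its faces.
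\medskip

\noindent({\bf H1}) The functions $a^\theta,b^\theta,c^\theta,f^\theta,\gamma_i^\theta,g_i^\theta$ have $C^{0,1}(\bar\Omega)$ norms at most $M$. Moreover $a^\theta\ge\lambda Id$ and $c^\theta\ge\lambda$, where $\lambda>0$.
\medskip

\noindent On the boundary we assume, for some $\nu>0$:
\medskip

\noindent({\bf HB1}) If $x\in\del\Omega$ and $n$ is a unit vector with $n\cdot z\ge0$ for all $z\in K_x$, then there is $i\in I(x)$ such that $\gamma_i^\theta(x)\cdot n\ge\nu$ for all $\theta$.
\medskip

\noindent({\bf HB2}) For each $x\in\del\Omega$ there is a unit vector $e\perp L(K_x)$ such that $\gamma_i^\theta(x)\cdot e\ge\nu$ for all $\theta$ and all $i\in I(x)$.

\begin{remark}
Let $\Sigma=\{x\in\del\Omega:\codim L(K_x)\ge2\}$ be the singular part of the boundary. Off $\Sigma$, both (HB1) and (HB2) are the usual obliqueness condition. Neither involves the equation. See Section \ref{sec:ex} for their meaning on $\Sigma$.
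\end{remark}

Well-posedness will be obtained along with the main estimate.

\begin{theorem}\label{WP}
Assume (H0), (H1), (HB1) and (HB2).

\noindent(a) If $u$ is a subsolution and $v$ a supersolution of \eqref{EE}--\eqref{BV}, then $u\le v$ in $\bar\Omega$.

\noindent(b) There is a unique solution $u$, and $|u|_\beta\le C$, where $\beta>0$ and $C$ depend only on $\Omega$ (with its faces), $M,\lambda,\nu$.
\end{theorem}

For two sets of data with the same index sets, define the one-sided distance
\begin{align*}
\delta(\D,\hat\D)=\sup_{\theta,i}\Big[&|a^\theta-\hat a^\theta|_0+|b^\theta-\hat b^\theta|_0+|c^\theta-\hat c^\theta|_0+|\gamma_i^\theta-\hat\gamma_i^\theta|_0\\
&+|(f^\theta-\hat f^\theta)^+|_0+|(g_i^\theta-\hat g_i^\theta)^+|_0\Big].
\end{align*}

\begin{theorem}[Lipschitz dependence]\label{main}
Assume (H0), and let $\D$ and $\hat\D$ satisfy (H1), (HB1) and (HB2). Then the corresponding solutions satisfy
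$$\max_{\bar\Omega}(u-\hat u)\le C\,\delta(\D,\hat\D),$$
where $C$ depends only on $\Omega$ (with its faces), $M,\lambda,\nu$.
\end{theorem}

\begin{remark}
The theorem also controls deformations of the domain. Let the coefficients be defined on $\R^N$, and let $\hat u$ solve the problem on $T(\Omega)$, where $T$ is a diffeomorphism which is bounded in $W^{3,\infty}$ and $C^2$-close to the identity. Pulling back gives $|u-\hat u\circ T|_0\le C\|T-id\|_{C^2}$.
\end{remark}

In the non-linear case the solution map need not be differentiable: $u=|t|$ solves $\min_\pm\{u-\Delta u\pm t\}=0$ with the homogeneous Neumann condition. For linear problems, where $\theta$ takes a single value, much more is true. Let $\mathcal B$ be the Banach space of linear data with $a,b,c,f\in W^{1,\infty}(\Omega)$ and $\gamma_i,g_i\in W^{2,\infty}(\Omega)$. The data satisfying (H1), (HB1) and (HB2) for some $M,\lambda,\nu>0$ form an open set $\mathcal U\subset\mathcal B$.

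\begin{theorem}[Analytic dependence]\label{ana}
Assume (H0). The solution map $\mathcal U\to C(\bar\Omega)$ is real analytic. More precisely, for each $\D\in\mathcal U$ there are $\delta_0,C>0$ and continuous $n$-homogeneous polynomials $P_n:\mathcal B\to C(\bar\Omega)$ such that
$$u(\D+\E)=\sum_{n\ge0}P_n(\E)\quad\text{and}\quad|P_n(\E)|_0\le C2^{-n}\qquad\text{for }\|\E\|_{\mathcal B}\le\delta_0.$$
\end{theorem}

\section{Proofs of Theorems \ref{WP} and \ref{main}}\label{sec:pfs}

\subsection{The local setting}
Let $K$ be a model cone. Near a point $z\in K$ it coincides with $z+K_z$, where the tangent cone $K_z$ is again a model cone. If $z\in L(K)$, then $K_z=K$. Otherwise $L(K_z)\supset L(K)+\R z$. This allows us to argue by induction on $\codim L(K)$. We define $I(z)$ and $\Sigma$ for $K$ as we did for $\Omega$. Off $\Sigma$, the cone is locally $\R^N$ or a half-space with one face.

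We write $L=L(K)$ and $x=x'+x''$ with $x'\in L$, $x''\perp L$. Balls are intersected with $K$ when the context requires it. The letter $O$ denotes a relatively open subset of $K$, and $O^\circ=O\cap\inte K$. Since $K$ is a Lipschitz epigraph, we can fix an open ball $B^*\subset B_1$ such that $y+rB^*$ lies in $K$, at distance at least $r/C$ from $\del K$, for all $y\in K$ and $r>0$.

\begin{lemma}\label{geo}
Let $y_j\in K$. Along a subsequence there are $p_j\in K$ and a tangent cone $K'$ of $K$ such that $y_j-p_j$ converges, and $K-p_j$ coincides with $K'$, faces included, in balls $B_{R_j}$ with $R_j\to\infty$.
\end{lemma}

\begin{proof}
The cone and its faces are unions of cells of a finite arrangement of hyperplanes through $0$. Along a subsequence, the distance from $y_j$ to each hyperplane either is bounded or tends to infinity. Let $p_j$ be the projection of $y_j$ onto the intersection of the hyperplanes of the first kind. Then $y_j-p_j$ is bounded, and along a further subsequence all $p_j$ lie in one cell. Take $K'=K_{p_j}$.
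\end{proof}

Attach a compact convex set $\Gamma_i\subset\R^N$ to each face, and let $\Gamma(z)=\bigcup_{i\in I(z)}\Gamma_i$. We call $(K,\Gamma_i)$ \emph{admissible} if (HB1) and (HB2) hold on $\del K$ for some $\nu>0$, with $\gamma_i^\theta(x)$ ranging over $\Gamma_i$. Tangent cones inherit this property.

Admissible cones arise from \eqref{EE}--\eqref{BV} as follows. A chart at $y\in\del\Omega$ preserves the form of the problem, and it changes the constants in (H1) and the distance $\delta$ by bounded factors. Apply (HB1) and (HB2) at $\Xi^{-1}(tz)$, $z\in\del K_y$, and let $t\to0$. This shows that $K_y$ is admissible, with constant $\nu$, for the closed convex hulls of the sets $\{\gamma_i^\theta(y)\}_\theta$. We take for $\Gamma_i$ the closed $\nu/2$-neighborhoods of these hulls. They are admissible, and they contain the transformed directions near $y$, even after a small change of the data. By compactness in the Hausdorff metric, finitely many families $(\Gamma_i)$ serve at $y$ for all data with given $M,\nu$.

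Fix an admissible cone and $0<\lambda\le\Lambda$. Let $\cM(X)$ be the minimum of $\tr[aX]$ over $\lambda Id\le a\le\Lambda Id$. A lower semicontinuous $w:O\to(-\infty,\infty]$ belongs to $\cS(\mu,\mu')$ if, at each finite local minimum $x$ of $w-\phi$,
$$\cM(D^2\phi(x))\le\mu|D\phi(x)|+\mu'\qquad\text{or}\qquad x\in\del K\ \text{ and }\ \min_{\gamma\in\Gamma(x)}\gamma\cdot D\phi(x)\le\mu'.$$
We put $\cS=\cS(0,0)$. These classes are stable under $\lr$ for sequences that are locally bounded below, and by (HB1) they contain the constants. In $\inte K$ we use the strong minimum principle, the weak and full Harnack inequalities, and the H\"older estimate, see \cite{CC,Tr}.

\begin{lemma}\label{pos}
(a) Let $0\le w\in\cS(\mu,0)$ in $O$. If $w>0$ in $O^\circ$, then $w>0$ in $O$. When $O^\circ$ is connected, it suffices that $w>0$ at one point of $O^\circ$.

\noindent(b) Let $O^\circ$ be connected, $B\Subset O^\circ$ a ball and $E\subset O$ compact. There is $c>0$ such that if $0\le w\in\cS$ in $O$ and $w\ge1$ on half of $B$, then $w\ge c$ on $E$.
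\end{lemma}

\begin{proof}
(a) Suppose $w$ has zeros, and choose a zero $y$ with $\dim L(K_y)$ maximal. We may assume that $y=0$ and $K=K_y$. Then $w>0$ off $L$. With $e$ from (HB2), let
$$\phi=e\cdot x+C(e\cdot x)^2-|x'|^2,\qquad Z=\{x\in K:|x''|\le s^2/2,\ |x'|\le s\}.$$
Take $C$ large and then $s$ small. Then $\cM(D^2\phi)>\mu|D\phi|$ and $\gamma\cdot D\phi>0$ in $Z$ for all $\gamma\in\Gamma(0)$. Also $\phi<0$ where $|x'|=s$. For small $\e>0$, the function $w-\e\phi$ is positive on the relative boundary of $Z$ and vanishes at $0$. At its minimum we contradict $w\in\cS(\mu,0)$. The last statement is the interior strong minimum principle.

(b) Otherwise the half-relaxed limit of a sequence of counterexamples vanishes somewhere in $E$. It is positive in $B$ by the weak Harnack inequality, which contradicts (a).
\end{proof}

\begin{lemma}\label{hol}
There are $\beta,C>0$ with the following property. Let $y\in K$, and let $u$ be bounded in $B_R(y)$ and continuous in its interior part, with $u_*,-u^*\in\cS(\mu,\mu)$. If $\mu=0$ or $R\le\min(1,1/\mu)$, then
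$$\osc_{B_r(y)}u\le C(r/R)^\beta\Big(\osc_{B_R(y)}u+\mu R\Big),\qquad0<r\le R.$$
\end{lemma}

\begin{proof}
We claim that there is $k$ such that, for every $y\in K$, if $0\le w\in\cS(1/k,1/k)$ in $B_k(y)$ and $w\ge1$ on half of $y+B^*$, then $w\ge1/k$ in $B_1(y)$. If not, translate a sequence of counterexamples as in Lemma \ref{geo}. The half-relaxed limit belongs to $\cS$ on a cone $K'$, is positive on a ball, and has a zero. This contradicts Lemma \ref{pos}.

Now rescale $B_r(y)$ to unit size. Apply the claim to a multiple of $u_*-\inf u$ or of $\sup u-u^*$, with extrema taken over $B_{kr}(y)$. For $\mu r\le1/k$ we get
$$\osc_{B_r(y)}u\le\Big(1-\frac1{2k}\Big)\osc_{B_{kr}(y)}u+2k\mu r,$$
and the lemma follows by iteration.
\end{proof}

\emph{Local data} on $O$ are data with $C^{0,1}$ norms at most $M$ such that $\lambda Id\le a^\theta\le\Lambda Id$, $c^\theta\ge0$ and $\gamma_i^\theta(x)\in\Gamma_i$. A \emph{weak solution}, with constant $\mu$, is a function $u\in C(O)$ which is a viscosity solution in $O\setminus\Sigma$ and satisfies $\pm u\in\cS(\mu,\mu)$ in $O$. Every bounded viscosity solution is a weak solution. An \emph{entire solution} is a weak solution in all of $K$, with $\mu=0$, for data that are independent of $x$ and have $b,c,f,g_i=0$.

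The next result is the core of the paper. It says that the problem can be linearized up to the corners.

\begin{proposition}\label{key}
Let $u_j,v_j$ be weak solutions in $O$ for local data $\D_j,\hat\D_j$, with $M,\mu$ independent of $j$ and $|u_j|,|v_j|\le M$. Let $\kappa_j>0$ be bounded, assume that $\delta_j:=\delta(\D_j,\hat\D_j)=o(\kappa_j)$, and put
$$w_j=\frac{v_j-u_j}{\kappa_j},\qquad w=\lr w_j.$$
If $w-\phi$ has a finite local minimum at $x$, then at least one of the following holds:
\begin{itemize}
\item[(i)] $x\in\del K$ and $\gamma\cdot D\phi(x)\le0$ for some $\gamma\in\Gamma(x)$;
\item[(ii)] $\tr[aD^2\phi(x)]+b\cdot D\phi(x)\le c\,w(x)$ for some limit point $(a,b,c)$ of a sequence $(a_j^{\theta_j},b_j^{\theta_j},c_j^{\theta_j})(x)$.
\end{itemize}
In particular, $w\in\cS$ if $w>-\infty$ and $b_j,c_j\to0$ uniformly.
\end{proposition}

The set of limit points in (ii) is compact, so it is enough to consider polynomials $\phi$ and strict minima. We first deduce the theorems from the proposition.

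\subsection{From the local result to the theorems}\label{sec:glob}
\emph{Barriers.} There is $\zeta\in C^2(\bar\Omega)$ with $\gamma_i^\theta\cdot D\zeta\ge1$ on $S_i$ for all $i,\theta$. To see this, consider the closed sets $\Sigma_k=\{x\in\del\Omega:\dim L(K_x)\le k\}$. Suppose that
$$\inf\{\gamma_i^\theta(x)\cdot D\zeta(x):\theta,\ i\in I(x)\}>0$$
on $\Sigma_{k-1}$. The points of $\Sigma_k$ where this fails form a compact subset of $\Sigma_k\setminus\Sigma_{k-1}$. In a chart at such a point $\Sigma_k$ is $L$. If $\chi\ge0$ is a cut-off function with small support, the gradient of $\chi(x)\,e\cdot x$ on $L$ is $\chi e$. Adding large multiples of finitely many such functions gives the inequality on $\Sigma_k$. We reach $\Sigma_{N-1}=\del\Omega$ by induction.

The maps $x\mapsto\overline{\rm conv}\{\gamma_i^\theta(x)\}_\theta$ range over a compact family, so $\|\zeta\|_{C^2}$ can be bounded in terms of $\Omega,M,\nu$. For suitable constants, $\bar\psi=C_2-C_1\zeta$ is a strict classical supersolution and $-\bar\psi$ a strict classical subsolution. Hence all subsolutions are $\le\bar\psi$ and all supersolutions are $\ge-\bar\psi$.

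\emph{Existence.} A classical subsolution $\psi$ is a viscosity subsolution. Indeed, if $\psi-\phi$ has a maximum at $x\in\del\Omega$, then $n=D\phi(x)-D\psi(x)$ satisfies $n\cdot z\ge0$ on $K_x$. So (HB1) gives $G_i(x,D\phi(x))\le G_i(x,D\psi(x))$ for some $i\in I(x)$. Perron's method \cite{CIL} therefore applies: the supremum $u^+$ of all subsolutions is a subsolution, and $(u^+)_*$ is a supersolution.

The function $u^+$ is continuous in $\Omega$. In a ball $B\Subset\Omega$, solve the Dirichlet problem for \eqref{EE} with continuous boundary values decreasing to $u^+$. By interior comparison and H\"older estimates, the solutions decrease to a solution $h\ge u^+$ which is continuous in $B$. Replacing $u^+$ by $h$ in $B$ gives a subsolution, so $h=u^+$. Lemma \ref{hol} now shows that $u^+$ is a solution with $|u^+|_\beta\le C$. The same holds for the infimum $u^-$ of all supersolutions.

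\emph{The estimate.} We prove Theorem \ref{main} for any pair of solutions. If it fails, there are solutions $u_j,v_j$ for data $\D_j,\hat\D_j$ such that
$$\kappa_j:=\max(u_j-v_j)>j\,\delta(\D_j,\hat\D_j).$$
The $\kappa_j$ are bounded, and we may assume that the maximum points converge to some $y$. Pass to a chart at $y$, with $K=\R^N$ if $y\in\Omega$. Along a subsequence one admissible family $(\Gamma_i)$ serves for all $j$. Proposition \ref{key} applies, and $w\ge-1=w(0)$.

If $w=-1$ at an interior point, then (ii) with $\phi=0$ contradicts $c\ge\lambda$. Thus $\min(w+1,1)$ is positive in the interior. By the proposition it belongs to $\cS(C,0)$. Lemma \ref{pos} shows that it is positive at $0$, a contradiction.

This proves Theorem \ref{main}. The case $\hat\D=\D$ gives $u^+=u^-$, and Theorem \ref{WP} follows. \qed

\begin{remark}\label{weak}
The last argument, with constant sequences, also shows the following. If $v\in C(\bar\Omega)$ is a weak solution near each point, for some admissible family $(\Gamma_i)$, then $v$ is the viscosity solution.
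\end{remark}

\subsection{A Liouville theorem}
In the rest of this section $\codim L\ge2$. Let $e$ be given by (HB2) at $0$. By (HB1) applied to $n=-e$, the function $e\cdot x$ is positive somewhere in $K$.

For small $\e>0$, the function $\psi_1=e\cdot x+\e|x''|$ satisfies $\gamma\cdot D\psi_1>0$ off $L$ for all $\gamma\in\Gamma(0)$. Its Hessian there is non-negative, and it is non-zero because $\codim L\ge2$. We can therefore fix $\alpha<1$ so close to $1$ that $\psi=\frac12|x''|^{\alpha-1}\psi_1$ satisfies
\begin{equation}\label{psi}
|\psi|\le|x''|^\alpha,\qquad\cM(D^2\psi)\ge c|x''|^{\alpha-2},\qquad\gamma\cdot D\psi\ge c|x''|^{\alpha-1}
\end{equation}
with $c>0$. This function is $\alpha$-homogeneous and positive somewhere in $\inte K$. Given $A\ge1$, let
$$\Psi=\psi-A|x'|^2/h^2,\qquad Z=\{x\in K:|x''|\le1,\ |x'|\le h\}.$$
For $h=h(A)\ge1$ large, $\cM(D^2\Psi)>0$ and $\gamma\cdot D\Psi>0$ in $Z\setminus L$. Let $w$ be lower semicontinuous on $K$, with $w\in\cS$ in $K\setminus L$ and $w\ge0$ on $L$. Then $w-\Psi$ attains its minimum over $Z$ on $L\cup\{|x''|=1\}\cup\{|x'|=h\}$. Comparing $w$ with $\Psi$, and $Aw$ with $\Psi-1$, we obtain two implications on $Z$:
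\begin{align}
&w\ge0,\ \text{ and }w\ge1\text{ where }|x''|=1&&\Longrightarrow\quad w\ge\Psi,\label{grow}\\
&w\ge-1,\ \text{ and }w\ge0\text{ where }|x''|=1&&\Longrightarrow\quad w\ge-2/A\text{ where }x'=0.\label{decay}
\end{align}

The next lemma adapts the proof of the boundary Harnack principle by De Silva and Savin \cite{DS}. Put
$$T_k=\{x\in K:|x''|\le2^{-k},\ |x'|\le1+2^{1-k}h\},\qquad T_k^+=T_k\cap\{|x''|\ge2^{-k-1}\}.$$

\begin{lemma}\label{tube}
There are $h,\vartheta>0$ with the following property. Let $w$ be lower semicontinuous on $K$, with $w\in\cS$ in $K\setminus L$ and $w\ge0$ on $L$. If $w\ge1$ on $T_0^+$ and $w\ge-\vartheta$ on $T_0$, then $w\ge0$ in $B_1$.
\end{lemma}

\begin{proof}
Use Lemma \ref{pos}(b) with $O=\{\frac18<|x''|<1,\ |x'|<1\}$, a ball $B$ in $\{|x''|>\frac12\}$, and $E=\{x'=0,\ \frac14\le|x''|\le\frac12\}$. Let $c\le1$ be its constant. Set $\vartheta=c/2$, $A=2/\vartheta$ and $h=h(A)$. We show by induction that
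$$w\ge\vartheta^k\ \text{ on }T_k^+,\qquad w\ge-\vartheta^{k+1}\ \text{ on }T_k.$$
If $y\in L\cap T_{k+1}$, then $y+2^{-k}Z\subset T_k$. Lemma \ref{pos}(b), applied to $w+\vartheta^{k+1}$, gives $w\ge c\vartheta^k-\vartheta^{k+1}=\vartheta^{k+1}$ on $y+2^{-k}E$. By \eqref{decay}, $w\ge-\vartheta^{k+2}$ on $T_k\cap\{x'=y\}$. This completes the induction. The sets $T_k^+$ cover $B_1\setminus L$.
\end{proof}

\begin{lemma}\label{liou}
Let $W:K\to[0,\infty]$ be lower semicontinuous and finite at some interior point. Let $z_1,z_2\in C(K)$ satisfy $-z_k\in\cS$, $z_k(0)=0$ and $z_1+z_2\le0$. Assume that
$$W-tz_k\in\cS\quad\text{in }K\setminus L\qquad\text{for all }t\ge0,\ k=1,2.$$
Assume also that, for a positive function $U$ with $U(R)/R$ non-increasing,
$$W\ge U(R)\ \text{ on }RB^*,\qquad|z_k|\le U(R)\ \text{ in }B_R\qquad\text{for all }R\ge1.$$
Then $U(R)\le CR^\alpha$. If moreover $z_1,z_2\le0$ on $L$, then $z_1=z_2=0$.
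\end{lemma}

\begin{proof}
By Lemma \ref{pos}(b) in $K\setminus L$, the function $W$ is finite on a dense set. The same lemma and \eqref{grow} give $W(x)\ge cU(R)\Psi(x/R)$ in $RZ$. Fix $x$ with $\psi(x)>0$ and $W(x)<\infty$, and let $R\to\infty$. This gives $U(R)\le CR^\alpha$.

Now let $z_1,z_2\le0$ on $L$. Since $z_1+z_2\le0$, one of the two functions, call it $z$, is $\le0$ on half of $RB^*$ for an unbounded set of $R$. Suppose that $V=W-tz\ge0$ in $K$ for some $t\ge0$. For those $R$ we have $V\ge U(R)$ on half of $RB^*$. Hence $V\ge cU(R)$ on $RT_0^+$, while $|z|\le CU(R)$ on $RT_0$. By Lemma \ref{tube}, $V-t_0z\ge0$ in $B_R$, with $t_0>0$ independent of $R$ and $t$. Thus $W-(t+t_0)z\ge0$ in $K$.

Starting from $t=0$, we find that $W\ge nt_0z$ for every $n$. So $z\le0$ on a dense set, and therefore everywhere. As $z(0)=0$, Lemma \ref{pos} gives $z=0$. The other function is then $\le0$, and it vanishes for the same reason.
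\end{proof}

\subsection{Proof of Proposition \ref{key}}
The case $\codim L\le1$ is proved in the Appendix. Let $\codim L\ge2$, and assume the proposition for all cones whose edge has smaller codimension. It then holds at all points of $K\setminus L$.

\begin{lemma}[Blow-up]\label{blow}
In the setting of Proposition \ref{key}, assume that $u_j\le v_j$ in $\bar B_{r_0}\subset O$, that $u_j(x_j)=v_j(x_j)$ with $x_j\to0$, and that $w>0$ in $B_{r_0}\cap\inte K$. Along a subsequence there are $r_j\to0$, numbers $N_j>0$ with $r_j/N_j\to0$, and points $p_j$, such that
$$\tilde u_j(x)=\frac{u_j(p_j+r_jx)-u_j(x_j)}{N_j},\qquad\tilde v_j(x)=\frac{v_j(p_j+r_jx)-u_j(x_j)}{N_j}$$
converge locally uniformly in $K$ to entire solutions $\bar u,\bar v$. These vanish at $0$ and are $O(|x|^\alpha)$ at infinity, and at some point of $L$ we have $\bar u>0$ or $\bar v<0$. If $x_j=0$ for all $j$, one can take $p_j=0$.
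\end{lemma}

\begin{proof}
\emph{1. Choice of scale.} Let $\omega_j=|u_j-u_j(x_j)|+|v_j-u_j(x_j)|$. For small $\rho,r>0$ define
$$m_j(r)=\min_{x_j+r\overline{B^*}}w_j,\qquad U_j(r)=\max\Big\{\frac r\rho,\ \max_{x\in\bar B_{r_0}}\omega_j(x)\min\Big(1,\frac r{|x-x_j|}\Big)\Big\}.$$
Both functions are continuous. Moreover $U_j$ is non-decreasing, $U_j(r)/r$ is non-increasing, and $\kappa_jm_j\le U_j$. Since $w>0$ in the interior, for each $\rho$ there is $T$ such that, for large $j$,
\begin{equation}\label{ratio}
U_j(r)<T\,r^\rho\,m_j(r)
\end{equation}
holds on $[\rho^2,\rho]$. Let $\rho=\rho_j\to0$ so slowly that this remains true with $T=T_j$, and that $T_j\delta_j/\kappa_j\to0$.

For fixed $j$, \eqref{ratio} fails for small $r$, because $\kappa_jm_j\le U_j$. Let $r_j<\rho_j^2$ be the largest radius below $\rho_j$ at which equality holds. Put $N_j=U_j(r_j)$ and $\tilde\kappa_j=\kappa_jm_j(r_j)/N_j$. Then
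\begin{equation}\label{scale}
\frac{r_j}{N_j}\le\rho_j,\qquad\frac{\kappa_j}{T_j}\le\tilde\kappa_j\le1,\qquad\frac{U_j(Rr_j)}{N_j}\le R^{\rho_j}\frac{m_j(Rr_j)}{m_j(r_j)}\quad\text{for }1\le R\le\frac1{\rho_j}.
\end{equation}
Along a subsequence $U_j(Rr_j)/N_j\to U(R)$ for $R\ge1$, where $U(1)=1$ and $U(R)/R$ is non-increasing.

\emph{2. The limits.} Lemma \ref{geo}, applied to $x_j/r_j$, gives $p_j$ such that $(K-p_j)/r_j$ equals a tangent cone $K'$ on larger and larger balls, and $\xi_j=(x_j-p_j)/r_j\to\xi$. We have $|\tilde u_j|+|\tilde v_j|\le U_j(Rr_j)/N_j\le R$ in $B_R(\xi_j)$ for $R\ge1$. The function $\tilde u_j$ is a weak solution, with constant $o(1)$, for the data
$$a_j,\quad r_jb_j,\quad r_j^2c_j,\quad\frac{r_j^2}{N_j}\big(f_j-c_ju_j(x_j)\big),\quad\gamma_{i,j},\quad\frac{r_j}{N_j}g_{i,j},$$
evaluated at $p_j+r_jx$. The same holds for $\tilde v_j$ with hats, and the distance between the two sets of data is at most $C\delta_j=o(\tilde\kappa_j)$.

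By Lemma \ref{hol} we may assume that $\tilde u_j\to\bar u$ and $\tilde v_j\to\bar v$ locally uniformly. We may also assume that the operators converge locally uniformly, to positively homogeneous functions of $X$, respectively $p$, alone. These limits are again of Bellman--Isaacs form. Indeed, if $G$ is positively homogeneous and $G(p)-G(q)\le\max_{\gamma\in\Gamma_i}-\gamma\cdot(p-q)$, the minimax theorem gives
$$G(p)=\min_q\max\{-\gamma\cdot p:\ \gamma\in\Gamma_i,\ -\gamma\cdot q\le G(q)\},$$
and the interior operator is treated in the same way. So $\bar u\le\bar v$ are entire solutions on $K'$ which vanish at $\xi$.

Let $W=\lr(\tilde v_j-\tilde u_j)/\tilde\kappa_j=\lr w_j(p_j+r_j\cdot)/m_j(r_j)$. Then $W\ge0$, $W(\xi)=0$, and $W\le1$ somewhere in $\xi+\overline{B^*}$. By \eqref{scale}, $W\ge U(R)$ on $\xi+RB^*$.

\emph{3. Homogeneity.} Fix $t\ge0$. Multiplying $\tilde u_j$ by $1+t\tilde\kappa_j$ changes only the source terms $f,g_i$ of its problem. Since these tend to zero, it changes them by $o(\tilde\kappa_j)$. The same is true of $\tilde v_j$. We can thus apply the induction hypothesis to the pairs
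$$\big((1+t\tilde\kappa_j)\tilde u_j,\ \tilde v_j\big)\qquad\text{and}\qquad\big(\tilde u_j,\ (1+t\tilde\kappa_j)\tilde v_j\big).$$
It shows that $W-t\bar u$ and $W+t\bar v$ belong to $\cS$, in all of $K'$ if $K'\ne K$, and in $K\setminus L$ if $K'=K$. Since $W(\xi)=0$ and $W\ge1$ on a ball, Lemma \ref{pos} forces $K'=K$ and $\xi\in L$. After replacing $p_j$ by $p_j+r_j\xi$ we have $\xi=0$.

\emph{4. Conclusion.} Lemma \ref{liou} applies with $z_1=\bar u$ and $z_2=-\bar v$, and it gives $U(R)\le CR^\alpha$. So $U_j(Rr_j)<RN_j$ for some fixed $R$ and all large $j$. The maximum defining $U_j(r_j)$ must then be attained at a point with $|x-x_j|<Rr_j$, and there $\omega_j(x)\ge N_j$. Hence $\bar u$ and $\bar v$ are not both zero. The last part of Lemma \ref{liou} finishes the proof.
\end{proof}

\begin{lemma}\label{tan}
An entire solution which is $O(|x|^s)$ at infinity for some $s<1$ is invariant under translations along $L$.
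\end{lemma}

\begin{proof}
\emph{1.} We claim that $v-u\in\cS$ if $u,v$ are entire solutions for the same data. Off $L$ this is the induction hypothesis with constant sequences. Suppose that $v-u-\phi$ has a strict local minimum at a point of $L$, near which the polynomial $\phi$ satisfies $\cM(D^2\phi)>0$ and $\gamma\cdot D\phi>0$ for all $\gamma\in\Gamma(0)$. For large $k$ the function
$$v(x+y)-u(x)-\phi(x)+k|y|^2,\qquad x\in K,\ y\in L,$$
has a local minimum $(\bar x,\bar y)$ with $\bar x$ near that point. Since $v(\cdot+\bar y)$ is an entire solution for the same data, $\bar x\in L$. Replace $v$ by $v(\cdot+\bar y)$ and translate $\bar x$ to $0$. Varying $y$ alone, and then $x$ with $x+y$ fixed, we get
$$v(y)-v(0)\ge-C|y|,\qquad u(y)-u(0)\le C|y|\qquad\text{for small }y\in L.$$
Apply Lemma \ref{blow} with $\kappa_j=1$, $x_j=0$, $u_j=u$ and $v_j=v-\phi+\e|x|^2+{\rm const}$. For small $\e>0$, the function $v_j$ is a weak solution near $0$ with non-negative source terms, so $\delta_j=0$. As $r_j/N_j\to0$, the last display gives $\bar u\le0\le\bar v$ on $L$. This contradicts Lemma \ref{blow} and proves the claim.

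\emph{2.} We iterate difference quotients as in \cite[Section 5.3]{CC}. Fix a unit vector $l\in L$ and let $u_t=u(\cdot+tl)-u$. By Step 1, Lemma \ref{hol} applies to $u_t$ with $\mu=0$. Put
$$q(\tau)=\sup_{R\ge1}\ \tau^{-1}R^{-s}\sup_{B_R}|u_{\tau R}|,\qquad0<\tau\le2.$$
Then $q(\tau)\le C/\tau$. The identity $2u_t=u_{2t}-(u_t(\cdot+tl)-u_t)$ gives
$$q(\tau)\le q(2\tau)+C\tau^\beta q(\tau/4),\qquad\tau\le1.$$
We may assume that $1/\beta$ is not an integer. Summing over dyadic scales improves a bound $q\le C\tau^{-\sigma}$ with $\sigma\ne\beta$ to $q\le C\tau^{-(\sigma-\beta)^+}$. So $q$ is bounded after finitely many steps. This means that $|u_t|\le CtR^{s-1}$ in $B_R$ for large $R$, and we let $R\to\infty$.
\end{proof}

We can now complete the induction. Suppose that (i) and (ii) both fail at $0\in L$, where $w-\phi$ has a strict local minimum equal to $0$. Along a subsequence, $w_j-\phi$ attains its minimum $k_j$ over a small ball $\bar B_{r_0}$ at points $x_j\to0$, and $k_j\to0$. The function $v_j'=v_j-\kappa_j(\phi+k_j)$ is a weak solution for the data $\hat\D_j$ with source terms replaced by
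$$\hat f_j^\theta+\kappa_j\big(\hat\cL_j^\theta\phi-\hat c_j^\theta(\phi+k_j)\big),\qquad\hat g_{i,j}^\theta+\kappa_j\hat\gamma_{i,j}^\theta\cdot D\phi.$$
Since (i) and (ii) fail, the added terms are positive for small $r_0$ and large $j$. So the one-sided distance $\delta_j$ does not increase, and Lemma \ref{blow} applies to $u_j,v_j'$. By Lemma \ref{tan} the limits $\bar u,\bar v$ vanish on $L$. This contradicts Lemma \ref{blow}, and Proposition \ref{key} is proved. \qed

\section{Linear problems: proof of Theorem \ref{ana}}\label{sec:lin}

We expand the solution in a Neumann series. Its terms solve problems whose right-hand sides become singular near $\Sigma$, and we need bounds that are uniform in their number. We start with three local lemmas, in an admissible cone with $\codim L\ge2$. Fix $\xi\in\inte K$ with $\psi(\xi)>0$, where $\psi$ is the function in \eqref{psi}.

\begin{lemma}\label{har}
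Let $O^\circ$ be connected, $\xi\in O^\circ$, and $E\subset O$ compact. If $0\le w\in C(O)$, $\pm w\in\cS(1,1)$ and $w(\xi)\le1$, then $w\le C$ on $E$, with $C$ independent of $w$.
\end{lemma}

\begin{proof}
This is the usual Carleson iteration. Let $e_N$ be the axis of the epigraph. Interior Harnack chains give $w(x+re_N)\le C_0r^{-k}$ for small $r$ and all $x$ in a compact neighborhood $E'$ of $E$. If $w(x)=H$ is large, then $w$ oscillates by at least $H/2$ in $\bar B_r(x)$, where $r=(2C_0/H)^{1/k}$. By Lemma \ref{hol}, $w\ge2H$ at some point of $B_{Cr}(x)$. If we start in $E$ with $H$ large enough, the iteration stays in $E'$, and $w$ is unbounded there. This is impossible.
\end{proof}

Consider the frozen problem $-\tr[aD^2u]=0$, $-\gamma_i\cdot Du=0$ with constant coefficients. For $s\in(0,1)$ we introduce two properties.
\begin{itemize}
\item[(A$_s$)] Every solution in $K$ which is $O(|x|^s)$ at infinity is constant.
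\item[(B$_s$)] There is no solution $W\ge0$ in $K\setminus L$ with $W(\xi)=1$ and $W(R\xi)\ge R^s$ for all $R\ge1$.
\end{itemize}

\begin{lemma}[Gap]\label{gap}
(a) For each frozen problem there are $0<s'<s<1$ such that (A$_s$) and (B$_{s'}$) hold for it and for all nearby frozen problems.

\noindent(b) Let $u$ be continuous near $y\in L$ and solve, off $L$, a linear problem with local data and $f=g_i=0$. Assume that (B$_{s'}$) holds for the coefficients frozen at $y$, and that $|u(x)-u(y)|\le C|x-y|^s$ with $s'<s<1$. Then the viscosity inequalities hold at $y$.
\end{lemma}

\begin{proof}
(a) Both properties are open in $(a,\gamma_i,s)$. For (B) this follows from Lemmas \ref{har} and \ref{hol}. For (A), rescale a non-constant solution at a radius which almost maximizes $R^{-s}\osc_{B_R}u$ over $R\ge1$. We may then assume that $\osc_{B_1}u=1$ and $\osc_{B_R}u\le2R^s$ for $R\ge1$, and these conditions pass to limits.

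Property (A$_s$) holds for $s<\beta$ by Lemma \ref{hol}. A function $W$ as in (B$_s$), extended by $0$ on $L$, satisfies $W\ge cR^s$ on $RB^*$ by the Harnack inequality. Hence (B$_s$) holds for $s>\alpha$ by Lemma \ref{liou}.

Suppose that both fail for some $s$, with counterexamples $u$ and $W$. By Lemma \ref{tan} we may assume that $u=0$ on $L$. By Proposition \ref{key}, $W-tu\in\cS$ off $L$ for all real $t$. Lemma \ref{liou}, with $z_1=-z_2$ a small multiple of $u$, gives $u=0$, a contradiction. So the two properties define non-empty open sets of exponents which cover $(0,1)$. They overlap in an interval, and we choose $s'<s$ in it.

(b) Let $y=0$. By symmetry it suffices to treat the supersolution inequality. If it fails, there is a polynomial $\phi$ such that $W=u-\phi$ vanishes at $0$, is positive nearby, and is a supersolution of $-\cL W=0$, $-\gamma_i\cdot DW=0$ off $L$. By \eqref{psi} and the definition of supersolution, $W\ge c\psi$ in a small ball. Thus
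$$c'r^\alpha\le W(r\xi)\le Cr^s.$$
Choose $r_j\to0$ such that $r^{-s'}W(r\xi)$ attains its minimum over $[r_j,r_0]$ at $r_j$. Off $L$, the functions $W(r_j\cdot)/W(r_j\xi)$ solve problems with right-hand sides $O(r_j^{1-\alpha})$. By Lemmas \ref{har} and \ref{hol}, a subsequence converges to a solution of the frozen problem which contradicts (B$_{s'}$).
\end{proof}

In the next lemma the right-hand sides are controlled only by the oscillation of the solutions themselves. Let $d(x)={\rm dist}(x,\Sigma)$.

\begin{lemma}\label{fam}
Let the linear local coefficients $(a_j,b_j,c_j,\gamma_{i,j})$ have a common bound $M$ and converge uniformly in $B_{2\rho}$. Let $\mathcal F_j$ be finite, uniformly bounded sets of continuous functions on $B_{2\rho}$, and put $\omega_j(x,r)=\max_{u\in\mathcal F_j}\osc_{B_r(x)}u$. Assume that each $u\in\mathcal F_j$ is a viscosity solution for the $j$-th coefficients, with bounded continuous right-hand sides $f_u,g_{u,i}$ satisfying
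\begin{equation}\label{small}
d(x)^2|f_u(x)|+d(x)\max_i|g_{u,i}(x)|\le\e_j\big(\omega_j(x,d(x))+d(x)\big)\quad\text{in }B_\rho\setminus\Sigma,
\end{equation}
where $\e_j\to0$. Then every sequence $u_j\in\mathcal F_j$ has a subsequence which converges locally uniformly in $B_\rho$ to a viscosity solution of the limit problem with zero right-hand sides.
\end{lemma}

\begin{proof}
We use induction on $\codim L$. Off $\Sigma$ the right-hand sides tend to zero locally uniformly, and the conclusion follows from Lemma \ref{hol} and stability. On $\Sigma\setminus L$ it is the induction hypothesis.

It remains to work near a point of $L$, say $0$. Shrink $\rho\le1$ so that (A$_s$) and (B$_{s'}$) hold, with fixed $s'<s$, for the limit coefficients frozen at any point of $L\cap\bar B_\rho$. By the convergence off $L$ and Lemma \ref{gap}(b), it is enough to show that
$$q_j(y,r)=\Big(\frac{\rho-|y|}r\Big)^s\omega_j(y,r),\qquad y\in L,\quad0<r\le\rho-|y|,$$
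is bounded uniformly for large $j$. We argue by blow-up, in the manner of Simon \cite{Si}.

Suppose that $\sup q_j\to\infty$ along a subsequence. We may assume that these suprema are all finite or all infinite. In the first case choose $(y_j,r_j)$ with $q_j(y_j,r_j)\ge\frac12\sup q_j$. In the second case choose it with $q_j(y_j,r_j)\ge\frac12\sup_{y,\,r\ge r_j}q_j(y,r)$; this value can be made as large as we please. Put $N_j=\omega_j(y_j,r_j)$. Then $(\rho-|y_j|)/r_j\to\infty$ and $r_j/N_j\le1/q_j(y_j,r_j)$.

Replace each $u\in\mathcal F_j$ by $(u(y_j+r_j\cdot)-u(y_j))/N_j$. On bounded sets and for large $j$, the new families satisfy
$$\omega_j(0,1)=1,\qquad\omega_j(y,r)\le3r^s\quad(y\in L),$$
for all $r>0$ in the first case and for $r\ge1$ in the second. They satisfy \eqref{small} with a new sequence $\e_j\to0$. Along a subsequence their coefficients converge to those frozen at $\lim y_j$.

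Pick members with oscillation $1$ in $B_1$. In the first case a subsequence converges to a solution of the frozen problem in $K$, by the convergence off $L$, the bound on $\omega_j$, and Lemma \ref{gap}(b). In the second case we can arrange that the rescaled right-hand sides are bounded by $1/j$, and the same conclusion follows from Lemma \ref{hol}. The limit is non-constant and $O(|x|^s)$, which contradicts (A$_s$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ana}]
\emph{1. The solution operator.} Fix $\D\in\mathcal U$, and let $\mathcal R(f,g)$ be the solution with its coefficients and with right-hand sides $f$, $g=(g_i)$. Off $\Sigma$ we use the Schauder theory of oblique problems \cite{GT,Lb}. Solutions are $C^{2,1/2}$ up to the boundary there if $f\in C^{0,1/2}$ and $g_i\in C^{1,1/2}$, and they satisfy the local estimates.

The map $\mathcal R$ is linear. It is clearly homogeneous. Let $u_1,u_2$ be solutions for two right-hand sides from $\mathcal B$. For large $C$ the pair $(u_1,u_2+C\bar\psi)$ has $\delta=0$, so Proposition \ref{key} gives $u_2-u_1\in\cS(\mu,\mu)$ in each chart, for some $\mu$. The same holds for $u_1-u_2$. Thus $u_2-u_1$ is a weak solution for the difference of the right-hand sides, and Remark \ref{weak} applies. Comparison with multiples of $\bar\psi$ gives $|\mathcal R(f,g)|_0\le C(|f|_0+|g|_0)$. So $\mathcal R$ extends to continuous data, and its values are viscosity solutions by stability.

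\emph{2. The series.} Take smooth functions $0\le\chi_\tau\le1$ which vanish where $d\le\tau$, equal $1$ where $d\ge2\tau$, and satisfy $|D^k\chi_\tau|\le C_kd^{-k}$. (If $\Sigma$ is empty, put $d=\chi_\tau=1$.) For $\E=(a',b',c',f',\gamma_i',g_i')\in\mathcal B$ write
$$\E u=\big(\tr[a'D^2u]+b'\cdot Du-c'u,\ (\gamma_i'\cdot Du)_i\big).$$
Let $u_0=u(\D)$ and
$$u_1=\mathcal R\big(\chi_\tau[\E u_0+(f',g')]\big),\qquad u_{n+1}=\mathcal R(\chi_\tau\E u_n),\quad n\ge1.$$
Then $u_n$ is an $n$-homogeneous polynomial in $\E$. We claim that there are $\delta_0,C$, independent of $n$ and $\tau$, such that
\begin{equation}\label{series}
|u_n|_0\le C2^{-n}\qquad\text{if }\|\E\|\le\delta_0.
\end{equation}

Let $Q=1+\max_{k\le n}2^k|u_k|_0$ and $v_k=2^ku_k/Q$. Let $\omega$ be the oscillation function of the family $\{v_0,\dots,v_n\}$. For $x\notin\Sigma$ and $d=d(x)$, the boundary in $B_{d/2}(x)$ is uniformly $W^{3,\infty}$ at scale $d$. Let $\|v\|^*$ be the sum of the scale invariant seminorms of orders $1$, $2$ and $2+\frac12$ on $\bar\Omega\cap B_{d/2}(x)$, weighted by the distance to $\del B_{d/2}(x)$. The Schauder estimate for $v_k-v_k(x)$ reads
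$$\|v_k\|^*\le C\big(\omega(x,d/2)+d+\|\E\|\,\|v_{k-1}\|^*\big),\qquad v_{-1}=0.$$
For small $\|\E\|$, we maximize over $k$ and absorb the last term:
\begin{equation}\label{sch}
\max_{k\le n}\|v_k\|^*\le C\big(\omega(x,d/2)+d\big).
\end{equation}
So the family satisfies \eqref{small} in small charts, with $C(\|\E\|+1/Q)$ in place of $\e_j$.

If \eqref{series} were false, there would be such families with $\|\E\|\to0$ and $Q\to\infty$. Take members whose norms tend to $1$. By Lemma \ref{fam} near $\Sigma$, and by Lemma \ref{hol} elsewhere, a subsequence converges uniformly to a non-zero solution of the homogeneous problem. This contradicts Theorem \ref{WP} and proves \eqref{series}.

\emph{3. Removing the cut-off.} By \eqref{series} and \eqref{sch}, the series $u^\tau=\sum u_n$ converges uniformly, and locally in $C^2$ off $\Sigma$. Its sum solves the problem with data $\D+\chi_\tau\E$. For small $\delta_0$, the directions $\gamma_i+\chi_\tau\gamma_i'$ lie near each point in admissible sets that do not depend on $\tau$. Hence $\pm u^\tau\in\cS(\mu,\mu)$ uniformly in $\tau$, and the $u^\tau$ are equicontinuous. Every limit as $\tau\to0$ is a weak solution for $\D+\E$. By Remark \ref{weak}, $u^\tau\to u(\D+\E)$ uniformly.

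Apply this to $t\E$ with $|t|\le1$. By \eqref{series} and Vitali's theorem, each coefficient of $\sum t^nu_n$ converges in $C(\bar\Omega)$ as $\tau\to0$. By polarization the limits $P_n(\E)$ are homogeneous polynomials. They inherit \eqref{series}, and their sum is $u(\D+\E)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Neumann and capillary conditions}
Let $\Omega$ be a bounded Lipschitz polyhedron with flat faces, and let $\gamma_i=n_i$ be the inward normals. For (HB2), take the axis of a local Lipschitz graph and project it onto $L(K_x)^\perp$. For (HB1), move in the direction $-n$ from a generic interior point of $K_x$. The ray leaves $K_x$ transversally through some face, and there $n_i\cdot n>0$. A uniform $\nu$ exists by compactness. Theorems \ref{WP}--\ref{ana} thus apply to the Neumann problem in every such domain, with no restriction on the angles or on the ellipticity ratio.

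The capillary condition $-n_i\cdot Du=\bar\theta\,(1+|Du|^2)^{1/2}$, with constant $\bar\theta$, has the form \eqref{BV} with directions $n_i+\bar\theta q$, $|q|\le1$. At an edge of opening angle $2\omega$, (HB1) and (HB2) hold if $|\bar\theta|<\sin\omega$. For a convex edge this is the corner condition of Concus and Finn \cite{CF}.

\subsection{Reflected Brownian motion}
Let $\Omega$ be a bounded convex polyhedron and let $a>0$, $b$, $\gamma_i$ be constant. Dai and Williams \cite{DW} make two assumptions at each $x\in\del\Omega$. First, some positive combination of the $\gamma_i$, $i\in I(x)$, lies in $\inte K_x$. Second, some positive combination of the $n_i$, $i\in I(x)$, has positive scalar product with each of these $\gamma_i$. The first assumption implies (HB1) and the second implies (HB2). Under them, \cite{DW} constructs a Feller strong Markov process
$$dX=b\,dt+\sqrt{2a}\,dB+\sum_i\gamma_i\,dY_i,$$
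where $Y_i$ increases only on $S_i$. For Lipschitz $f$ and $c>0$ let
$$u(x)=\mathbb E_x\int_0^\infty e^{-ct}f(X_t)\,dt.$$
This function is continuous, and by It\^o's formula and the Markov property it is a viscosity solution. Theorem \ref{ana} therefore gives the following.

\begin{theorem}
The map $(a,b,c,\gamma_1,\dots,\gamma_m)\mapsto u\in C(\bar\Omega)$ is real analytic on the whole set of parameters satisfying the assumptions of Dai and Williams.
\end{theorem}

\subsection{On the assumptions}
Consider constant directions in a polyhedron with flat faces. If it is simple and convex, (HB1) says that the matrices $(n_i\cdot\gamma_k)_{i,k\in I(x)}$ are completely-$\mathcal S$: each principal submatrix maps some positive vector to a positive vector. This class is closed under transposition \cite{RW}, so (HB2) follows from (HB1) in this case.

Suppose that (HB1) fails, so that $\gamma_i\cdot n\le0$ for all $i\in I(x)$, for some $x$ and $n$. Replace $\gamma_i$ by $\gamma_i-\e n$ and let $\ell(y)=n\cdot(y-x)$. The test function $\ell-\ell^2$ shows that $0$ is not a subsolution of $u-\Delta u=0$, $-\gamma_i\cdot Du=0$. A unique solution of this homogeneous problem would have to be $0$. So well-posedness fails after arbitrarily small perturbations, and no stability theorem of our kind can hold.

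Uniform ellipticity cannot be dropped either. In the unit square take $\gamma=(1,2)$ on $x_1=0$ and $\gamma=(2,1)$ on $x_2=0$, with $g=0$. On the other two sides take the inward normal and $g=1$. Then (HB1) and (HB2) hold. The function $u=1+f$ solves
$$u+u_{x_1}+u_{x_2}=f,\qquad f=\max(x_2-2x_1,\,x_1-2x_2).$$
Since $3F(0,0,p)+G_1(0,p)+G_2(0,p)=0$ for all $p$, the function $u-\mathbf 1_{\{0\}}$ is a supersolution. Hence comparison fails.

\appendix
\section{The test function and the flat case}

We prove Proposition \ref{key} at the point $0$ when $K=\{x_N\ge0\}$ has a single face. Its set of directions is $\Gamma$, and $\nu=\min_{\gamma\in\Gamma}\gamma_N>0$. For $K=\R^N$, take $H_\e=0$ below and ignore all statements about the boundary. After a dilation we may work in $K\cap\bar B_1$, and we extend the data to $\R^N$ by projection onto this set. Constants depend only on $\lambda,\Lambda,M,\Gamma$.

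\subsection{Construction}
Following Barles \cite{Ba2}, define $H$ by $G(z,p+H(z,p)e_N)=0$. With a mollifier $\varrho$, $0<\e\le1$ and $\sigma=(\e^2+p_N^2)^{1/2}$, let
$$H_\e(z,p)=\iint H\Big(z-\frac\sigma{\jp p}z_1,\ p-\sigma p_1\Big)\varrho(z_1)\varrho(p_1)\,dz_1\,dp_1.$$
By \cite{Ba2}, in the form of \cite[Lemma A.2]{JG},
$$|H_\e|\le C\jp p,\quad|H_\e-H|\le C\sigma,\quad|D_z^kD_p^lH_\e|\le C\jp p^k\sigma^{1-k-l}\quad(1\le k+l\le2).$$
Put $\chi(z,\xi)=\frac12|\xi|^2+A\xi_N^2+\xi_NH_\e(z,\xi)-1$. For $A$ large,
\begin{gather}
|D_z^kD_\xi^l\chi|\le C\jp\xi^{2-l}\quad(k+l\le2),\label{c1}\\
\chi\ge\tfrac14|\xi|^2-2,\qquad\xi\cdot D_\xi\chi-\chi\ge\tfrac14\jp\xi^2,\label{c2}\\
\pm G(z,D_\xi\chi)\le C\e\quad\text{if }\pm\xi_N\ge0.\label{c3}
\end{gather}
Here \eqref{c1} uses $|\xi_N|\le\sigma$, and \eqref{c2} follows from Young's inequality. For \eqref{c3}, note that
$$D_\xi\chi=\xi+(H(z,\xi)+2A\xi_N)e_N+O(\e+|\xi_N|)$$
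uniformly in $A$, and that $G$ decreases in $p_N$ at rate at least $\nu$.

To localize, let $\eta(z)=s\eta_0(z/s)$, where $\eta_0(z)=\tau+z_N-|z|^2$. Fix $0<\tau\le\frac14$ so small that $\gamma\cdot D\eta\ge\nu/2$ for all $\gamma\in\Gamma$ wherever $\eta>0$ and $z_N\le s\tau$. The number $s<\frac13$ is chosen below. Note that $\eta\le s$ and $\{\eta>0\}\subset B_{2s}$. Where $\eta(z)>0$, define
$$z=\frac{x+y}2,\qquad E=\e\eta(z)^2,\qquad\xi=\frac{x-y}E,\qquad\Phi(x,y)=E\,\chi(z,\xi).$$

\subsection{Properties}
We have $D_x\Phi=P+Q$ and $-D_y\Phi=P-Q$, where
$$P=D_\xi\chi,\qquad Q=-(\xi\cdot D_\xi\chi-\chi)\,\e\eta D\eta+\tfrac12ED_z\chi.$$
View $\Phi$ as a function of $x-y$ and $z$. By \eqref{c1}, its second derivatives are $O(1/E)$ in $x-y$ and $O(\e\jp\xi^2)$ in $z$, and the mixed ones are $O(\jp\xi/\eta)$. Hence, with $C$ depending on $s$,
\begin{equation}\label{hess}
D^2\Phi\,(\zeta_1,\zeta_2)\cdot(\zeta_1,\zeta_2)\le\frac CE|\zeta_1-\zeta_2|^2+C\e\jp\xi^2(|\zeta_1|^2+|\zeta_2|^2).
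\end{equation}

Let $u,v$ be solutions bounded by $M$, with data $\D,\hat\D$. As in Bernstein's method we change the unknown, by $h(r)=r+B\e r^2$, and consider
$$\Psi(x,y)=h(u(x))-v(y)+\tfrac12(\phi(x)+\phi(y))-\Phi(x,y).$$

\begin{lemma}\label{dbl}
There are $s,B,C_1,\e_0>0$ such that the following holds for $\e\le\e_0$. Let $\Psi$ have a local maximum at $(x,y)$, where $\delta(\D,\hat\D)\le E$ and $|x-y|^2\le8ME$. Assume that $|D\phi|\le M$ and $\gamma\cdot D\phi\ge C_1\e$ at $x$ and $y$ for all $\gamma\in\Gamma$. Then for some $\theta$,
$$\tfrac12\big(\cL^\theta\phi(x)+\hat\cL^\theta\phi(y)\big)\le c^\theta(x)\big(v(y)-u(x)\big)+C_1\e.$$
\end{lemma}

\begin{proof}
The constants are chosen in the order listed, and $C$ does not depend on $B$. Put $p=P+Q-\frac12D\phi(x)$, $q=P-Q+\frac12D\phi(y)$ and $h'=h'(u(x))$. We may assume that $|h'-1|\le2BM\e\le\frac14$.

If $x$ or $y$ lies on $\del K$, then $z_N\le C\sqrt\e\le s\tau$. By \eqref{c1} and \eqref{c2},
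$$\gamma\cdot Q\le-\e\eta\jp\xi^2(\nu/8-Cs)\qquad\text{for }\gamma\in\Gamma.$$
Both $G(z,P)-G(x,P)$ and $\hat G(y,P)-G(z,P)$ are at most $CE\jp\xi^2\le Cs\,\e\eta\jp\xi^2$. These constants do not depend on $s$. We fix $s$ so small that the gain from $Q$ dominates. Then \eqref{c3} gives
\begin{align*}
h'G(x,p/h')&\ge(\tfrac12C_1-C-CB)\e>0&&\text{if }x_N=0,\\
\hat G(y,q)&\le(C-\tfrac12C_1)\e<0&&\text{if }y_N=0,
\end{align*}
for $C_1$ large. So the inequalities for $F$ and $\hat F$ hold in all cases.

By the theorem on sums \cite[Theorem 3.2]{CIL}, there are $X,Y$ with
$$(p,X-\tfrac12D^2\phi(x))\in\bar J^{2,+}(h\circ u)(x),\qquad(q,Y+\tfrac12D^2\phi(y))\in\bar J^{2,-}v(y),$$
such that $X\zeta_1\cdot\zeta_1-Y\zeta_2\cdot\zeta_2$ obeys a bound of the form \eqref{hess}. The square roots of $a^\theta(x)$ and $\hat a^\theta(y)$ differ by at most $CE\jp\xi$. Therefore
$$\tr[a^\theta(x)X]-\tr[\hat a^\theta(y)Y]\le C\e\jp\xi^2.$$
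The same bound holds for $b^\theta(x)\cdot(P+Q)-\hat b^\theta(y)\cdot(P-Q)$. The subsolution inequality, multiplied by $h'$, reads
$$\inf\sup\Big\{-\tr[a^\theta X]-b^\theta\cdot(P+Q)+\tfrac12\cL^\theta\phi+\frac{h''}{h'^2}\,a^\theta p\cdot p+h'(c^\theta u-f^\theta)\Big\}\le0.$$
Subtracting it from the supersolution inequality, we find $\theta$ such that
$$\tfrac12\big(\cL^\theta\phi(x)+\hat\cL^\theta\phi(y)\big)+\lambda B\e|p|^2\le c^\theta(x)(v(y)-u(x))+C\e\jp\xi^2+CB\e.$$
By \eqref{c2}, $|P|\ge\frac12|\xi|-2$. Since $E|\xi|^2\le8M$, we also have $|Q|\le C\sqrt\e\jp\xi$. So $\jp\xi^2\le C(1+|p|^2)$ for small $\e$, and a large $B$ absorbs the term $C\e\jp\xi^2$.
\end{proof}

\begin{lemma}\label{lip}
A solution $u$ bounded by $M$ satisfies $|u(x)-u(y)|\le C|x-y|$ in $B_{1/C}$.
\end{lemma}

\begin{proof}
Take $v=u$ and $\phi=2C_1\e e^{k(x_N+1)}$. For $k$ large, $\cL^\theta\phi\ge2C_1\e$ and $\gamma\cdot D\phi\ge2C_1\e$. For $x,y\in\bar B_{3s}$ with $\eta(z)>0$, \eqref{c2} gives
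$$\Psi\le u(x)-u(y)-\frac{|x-y|^2}{4E}+C_2\e.$$
Suppose that $\sup\Psi>C_2\e$. By the uniform continuity of $u$, maximizing sequences stay away from $\{\eta=0\}$. The supremum is thus attained at a point with $u(x)>u(y)$ and $|x-y|^2\le8ME$. For small $\e$ this is a local maximum, and Lemma \ref{dbl} gives $2C_1\e\le C_1\e$, which is false. Hence $u(x)-u(y)\le C\e+C|x-y|^2/\e$ near $0$. Take $\e=|x-y|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in the flat case]
Suppose that (i) fails. We may assume that $\kappa_j|D\phi|\le M$. Choose a closed ball about $0$ in which $w-\phi$ has a strict minimum at $0$, Lemma \ref{lip} holds, $\eta\ge\eta_1>0$, and $\gamma\cdot D\phi\ge c>0$ for $\gamma\in\Gamma$. Let $\e_j=\delta_j/\eta_1^2+\kappa_j/j$, so that $\e_j=o(\kappa_j)$. Form $\Psi_j$ with $u_j,v_j,\kappa_j\phi,\e_j$. By Lemma \ref{lip} and \eqref{c2},
\begin{align*}
\Psi_j(x,y)&\le\kappa_j(\phi-w_j)(y)+C|x-y|-\frac{|x-y|^2}{4\e_j}+C\e_j,\\
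\Psi_j(y,y)&\ge\kappa_j(\phi-w_j)(y).
\end{align*}
Let $(x_j,y_j)$ maximize $\Psi_j$ over pairs of points in the ball. Then $|x_j-y_j|\le C\e_j$, and $y_j$ minimizes $w_j-\phi$ up to $o(1)$. Along a subsequence, $y_j\to0$ and $(v_j(y_j)-u_j(x_j))/\kappa_j\to w(0)$. Lemma \ref{dbl} applies for large $j$. Dividing its conclusion by $\kappa_j$ and passing to the limit gives (ii).
\end{proof}

\end{document}
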